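\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}{Conjecture}
\renewcommand{\theconj}{\Alph{conj}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\Rec}{\mathcal R}
\newcommand{\les}{\lessapprox}
\newcommand{\sums}[2]{\langle #1\rangle_{#2}}

\title[Spectral projectors beyond the exponent ten]{Spectral projectors on the two-dimensional torus beyond the exponent ten}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the conjectured $L^2$ to $L^p$ bound for spectral projectors on the square two-dimensional torus for $2\le p\le p_0$, where $p_0>10$ is an absolute constant. The bound has no $\epsilon$ loss, and it holds for all windows down to the width $\lambda^{-1+\kappa}$. Decoupling stops at $p=10$. We pass this exponent by showing that large sets of lattice points in a thin annulus, with no three on a line, have iterated sumsets of more than cubic size.
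\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Functions with frequencies in a thin annulus}
Let $\T^2=\R^2/\Z^2$. For $\lambda>2$ and $0<\delta<1$, set
$$
\A=\{x\in\R^2:\ \lambda-\delta<|x|<\lambda+\delta\},\qquad \A'=\A\cap\Z^2 .
$$
The corresponding spectral projector of the Laplacian and its kernel are
$$
P_{\lambda,\delta}f(x)=\sum_{k\in\A'}\widehat f_k\,e^{2\pi ik\cdot x},\qquad
\Phi_{\lambda,\delta}(x)=\sum_{k\in\A'}e^{2\pi ik\cdot x}.
$$
When $\delta\sim\lambda^{-1}$, estimating $P_{\lambda,\delta}$ from $L^2$ to $L^p$ amounts to estimating single eigenfunctions. Uniform bounds for these are due to Cooke and Zygmund \cite{Cooke,Zygmund} for $p\le4$, and to Xie and Zhang \cite{XZ} for $p<6$. We deal with windows which contain a power of $\lambda$ many eigenvalues.

\subsection{The conjecture of Germain and Rydin Myerson}

\begin{conj}[\cite{GM}]\label{conjA}
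For $p\ge2$, $\kappa>0$ and $\lambda^{-1+\kappa}<\delta<1$,
\begin{equation}\label{eqconj}
\|P_{\lambda,\delta}\|_{L^2\to L^p}\lesssim_{p,\kappa}\lambda^{\frac12-\frac2p}\delta^{\frac12}+(\lambda\delta)^{\frac14-\frac1{2p}}.
\end{equation}
\end{conj}

Neither term can be omitted. The first one comes from the kernel, and the second one from the Knapp example. If \eqref{eqconj} holds with an additional factor $C_\epsilon\lambda^\epsilon$ for each $\epsilon>0$, we speak of an $\epsilon$ loss.

\subsection{Known results on Conjecture \ref{conjA}}
\begin{itemize}
\item The case $\delta\sim1$ is Sogge's theorem \cite{Sogge}, and the case $p=4$ is due to Bourgain, Burq and Zworski \cite{BBZ}.
\item For $p\le6$, Germain and Rydin Myerson \cite{GM} derived the conjecture with $\epsilon$ loss from $\ell^2$ decoupling \cite{BD}. The loss was removed by Demeter and Germain \cite{DG} for $p<6$, and by Pezzi \cite{Pezzi} for $p=6$; see also \cite{BHS}.
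\item Demeter and Germain \cite{DG} proved the conjecture with $\epsilon$ loss if $p\le10$ or $\delta>\lambda^{-1/3}$. Using exponential sums, they also proved it without loss in a part of the region $p>6$, $\delta>\lambda^{-10/29}$.
\item For $p=\infty$, the divisor bound gives the conjecture with $\epsilon$ loss.
\end{itemize}
None of these results reaches an exponent $10<p<\infty$ when $\delta<\lambda^{-10/29}$.

\subsection{Main results}

\begin{thm}\label{thmA}
There is an absolute constant $p_0>10$ such that Conjecture \ref{conjA} holds, without $\epsilon$ loss, for $2\le p\le p_0$ and every $\kappa>0$.
\end{thm}

The exponent $p_0$ does not deteriorate as $\kappa\to0$. The theorem rests on a statement in additive combinatorics. We write $\sums B\ell$ for the set of all $b_1+\dots+b_\ell-b_{\ell+1}-\dots-b_{2\ell}$ with $b_j\in B$.

\begin{thm}\label{thmB}
There are absolute constants $\varepsilon_1>0$ and $\ell_1\in\mathbb N$ with the following property. Let $\lambda^\kappa<\lambda\delta\le\lambda^{\frac23-\frac1{300}}$, with $\lambda$ large in terms of $\kappa$. If $B\subset\A'$ has no three collinear points and $\#B\ge(\lambda\delta)^{1-\varepsilon_1}$, then
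$$
\#\sums B{\ell_1}>(\lambda\delta)^{3+\varepsilon_1}.
$$
\end{thm}

\begin{rem}\label{remex}
Hypotheses of both kinds are needed for more than cubic growth. Since $\#\sums B\ell\lesssim_\ell\lambda^2$, the conclusion fails if $\lambda\delta=\lambda^{2/3}$. Also, if $\lambda=2q^2$ with $q\in\mathbb N$, the points $(2qt,\lambda-t^2)$ have squared length $\lambda^2+t^4$. Thus $\A'$ can contain $\sim(\lambda\delta)^{1/4}$ consecutive points of a parabola.
\end{rem}

We also obtain a bound for the kernel. Recall that for even $p$, $\|\Phi_{\lambda,\delta}\|_{L^p}^p$ is the additive energy $\mathbb E_{p/2}(\A')$, that is the number of solutions in $\A'$ of $k_1+\dots+k_{p/2}=k_{p/2+1}+\dots+k_p$.

\begin{cor}\label{corC}
There is an absolute $c>0$ such that, if $p\ge8$ and $\lambda^{-1+\kappa}<\delta\le\lambda^{-0.34}$,
$$
\|\Phi_{\lambda,\delta}\|_{L^p}^p\lesssim_{p,\kappa}(\lambda\delta)^{p-3-c}.
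$$
\end{cor}

The results of \cite{DG} give the exponent $p-3+\epsilon$.

These statements fall short of the full conjecture. The number $p_0-10$ is effective but extremely small, and we make no attempt to optimize it. Likewise, Corollary \ref{corC} is far from the kernel bound conjectured in \cite{DG}.

\subsection{Ideas of the proofs and plan of the paper}

\subsubsection{The exponent ten}
Away from the Knapp example, interpolation between decoupling in $L^6$ and the divisor bound in $L^\infty$ gives $(\lambda\delta)^{1/2-3/p}$. This matches \eqref{eqconj} at $p=10$. In Section \ref{secsum} we show that this interpolation can only be nearly sharp if a large part of $\A'$ has iterated sumsets of cubic size. Convexity does not exclude this, as the parabola and Jarn\'ik's polygon show; see \cite{CDW}.

For points lying exactly on a circle, two recent results do go beyond convexity. Xie and Zhang \cite{XZ} prove the analog of Corollary \ref{corC} for a single lattice circle, using factorization in $\Z[i]$, and \cite{OpenAI} gives a power saving in the unit distance problem. Here the points are spread over about $\lambda\delta$ circles, with very few on each, so these results do not apply.

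\subsubsection{Chords and their midpoints}
Theorem \ref{thmB} is proved in Section \ref{secgrowth}. If $B$ has cubic growth, its short chords $v=k'-k$ have small doubling, and hence contain many parallelepipeds. The sum $k+k'$ is approximately a nonlinear function of $v$, and we take its differences along these parallelepipeds. Either this creates too many sums, or $k+k'$ is exactly quadratic on many of them. In the second case $B$ looks locally like the parabola of Remark \ref{remex}, and a lattice point count shows that this is rare.

The use of consecutive differences to produce many sums comes from Ruzsa, Shakan, Solymosi and Szemer\'edi \cite{RSSS}. Its higher order version is due to Hanson, Roche-Newton and Rudnev \cite{HRR}; see also \cite{Bradshaw}. In \cite{HRR,Bradshaw} the parameter of the curve is assumed to have small doubling. We have no such assumption, and the chord takes the place of the parameter. Consecutive chords are also the basis of Swinnerton-Dyer's bound for lattice points on convex curves \cite{SD}.

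\subsubsection{Back to the projector}
Theorem \ref{thmA} and Corollary \ref{corC} are deduced in Section \ref{secproj}. For $p>10$, the caps of the annulus which contain many collinear points need an argument of their own, based on the Szemer\'edi--Trotter theorem. Wide windows, to which Theorem \ref{thmB} does not apply, are handled by a standard height splitting as in \cite{BHS,Pezzi,GMP}, with the kernel estimate of \cite{DG}.

\subsection{Other lattices}
The proof of Theorem \ref{thmB} uses no arithmetic, and it applies to any fixed lattice in place of $\Z^2$. The divisor bound enters only in Section \ref{secproj}, through the estimate for $\#\A'$. That estimate is not known for thin annuli in general lattices.

\section{From $L^p$ norms to sumsets}\label{secsum}

From now on
$$
H=\lambda\delta>\lambda^\kappa,
$$
and $\lambda$ is large in terms of $\kappa$. Implicit constants may depend on $\kappa$ and $p$, but all constants appearing in exponents are absolute. We write $X\les Y$ if $X\lesssim_\epsilon\lambda^\epsilon Y$ for each $\epsilon>0$. Such a loss is absorbed by any fixed power of $H$.

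\subsection{Caps and $L^p$ estimates}
Cut $\A$ into congruent sectors of arc length $\sim H^{1/2}$, called caps. Each cap lies in a rectangle of dimensions $\sim H^{1/2}\times\delta$.

For finite $B\subset\Z^2$, let $\K_p(B)$ be the best constant in $\|f\|_{L^p}\le\K_p(B)\|f\|_{L^2}$ for $f$ with Fourier support in $B$. Thus $\|P_{\lambda,\delta}\|_{L^2\to L^p}=\K_p(\A')$. We have $\K_2\le1$ and $\K_\infty(B)=(\#B)^{1/2}$, and bounds for $\K_p$ interpolate by H\"older's inequality. Moreover $\K_p(\bigcup B_j)^2\le\sum\K_p(B_j)^2$.

\begin{lem}[{\cite[Lemmas 2.2--2.4]{DG}}]\label{lemDG}
We have $\#\A'\les H$. If $B\subset\A'$ has at most $m$ points in each cap, then
$$
\K_4(B)\lesssim m^{1/4},\qquad\K_6(B)\les m^{1/3}.
$$
\end{lem}

\subsection{Near equality in the interpolation}
If $\#B\le M$ and $\K_6(B)\le\Lambda$, then $\K_{12}(B)\le\Lambda^{1/2}M^{1/4}$. The next lemma describes the case where this is nearly sharp.

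\begin{lem}\label{lemBSG}
Let $M,K\ge3$, and assume that $\#B\le M$, $\K_6(B)\le\Lambda$ and $\K_{12}(B)\ge K^{-1}\Lambda^{1/2}M^{1/4}$. Then there is $B'\subset B$ such that, for all $\ell\ge1$,
$$
\#B'\ge(K\log M)^{-C}M,\qquad\#\sums{B'}\ell\le(K\log M)^{C\ell}M^3\Lambda^{-6}.
$$
\end{lem}

\begin{proof}
In this proof, $\succeq$ and $\asymp$ ignore absolute powers of $K\log M$. Take an $L^2$ normalized extremizer for $\K_{12}(B)$. Group its coefficients dyadically, putting those smaller than $M^{-1/2}$ in a single group. Since $12$ is even, majorizing the coefficients increases the norm. We obtain a nonempty $Y\subset B$ with
$$
\mathbb E_6(Y)\succeq\Lambda^6M^3(\#Y)^6 .
$$
As $\mathbb E_6(Y)\le(\#Y)^6\,\mathbb E_3(Y)\le\Lambda^6(\#Y)^9$, it follows that $\#Y\asymp M$.

Let $r=\mathbf 1_Y*\mathbf 1_Y*\mathbf 1_Y$. Then $\sum r\le M^3$, $\sum r^2\le\Lambda^6M^3$ and $\|r*r\|_{\ell^2}^2=\mathbb E_6(Y)$. For some dyadic $t$, the set $S=\{t\le r<2t\}$ therefore satisfies
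$$
\Lambda^6M^9\preceq t^4\,\mathbb E_2(S)\le(t\,\#S)^2(t^2\,\#S)\le M^6\cdot\Lambda^6M^3 .
$$
All these inequalities are nearly sharp. Hence $t\,\#S\asymp M^3$, $\#S\asymp M^3\Lambda^{-6}$ and $\mathbb E_2(S)\asymp(\#S)^3$. The Balog--Szemer\'edi--Gowers theorem and the Pl\"unnecke--Ruzsa inequality \cite{TV} give $S'\subset S$ with $\#S'\asymp\#S$ and $\#\sums{S'}\ell\le(K\log M)^{C\ell}\#S$.

There are $\succeq M^3$ triples in $Y$ whose sum lies in $S'$. Fixing the first two entries suitably, we find $\succeq M$ points of $Y$ in a translate of $S'$. They form $B'$.
\end{proof}

\subsection{What convexity gives}
Let $\alpha(k)$ be the polar angle of $k$, and let $\tau(\alpha),\nu(\alpha)$ be the counterclockwise unit tangent and the outer unit normal at angle $\alpha$. We work in a sector of angle $1$, and order its points by angle. The \emph{arc distance} between $k$ and $k'$ is $L=\lambda|\alpha(k)-\alpha(k')|$, and separation of points of $\A$ always refers to it.

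If $k,k'\in\A$ have angles $\alpha\mp\beta$, then
\begin{equation}\label{chord}
k'-k=(|k'|+|k|)\sin\beta\;\tau(\alpha)+(|k'|-|k|)\cos\beta\;\nu(\alpha).
\end{equation}
In particular, the chord makes an angle $O(HL^{-2})\,L/\lambda$ with $\tau(\alpha)$. For $V\ge H^{1/2}$, let
$$
\Rec_k(V)=\{x:\ |x\cdot\tau(\alpha(k))|\le V,\ \ |x\cdot\nu(\alpha(k))|\le V^2/\lambda\}.
$$
By \eqref{chord}, differences of points of $\A$ within arc distance $O(V)$ of $k$ lie in $C\Rec_k(V)$.

\begin{lem}\label{lemsq}
Let $B\subset\A'$ lie in a sector of angle $1$, and let $V\ge H^{1/2}$, $b\ge1$. Let $X\subset B$ consist of $n\ge3$ points which are $V$-separated. Let $X^*$ be its middle third, obtained by removing the first and the last $\lfloor n/3\rfloor$ points.
\begin{itemize}
\item[(i)] If the finite set $\Gamma$ lies in the convex hull of $\bigcup_{k\in X^*}b\Rec_k(V)$, then
$$\#(X+X+\Gamma)\gtrsim_b n^2\,\#\Gamma.$$
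\item[(ii)] Assume that each $k\in X^*$ is at arc distance between $V$ and $2V$ from some $k'\in B$. If $Z_k\subset\sums B\ell\cap b\Rec_k(V)$, then for some $\ell'=\ell'(\ell,b)$,
$$n^2\sum_{k\in X^*}\#Z_k\lesssim_b\#\sums B{\ell'}.$$
\end{itemize}
\end{lem}

\begin{proof}
(i) In the two outer thirds, choose $b'V$-separated subsets $X_-,X_+$ of size $\gtrsim n/b'$, with $b'$ a large multiple of $b$. We claim that the sums $x_-+x_++\gamma$, with $x_\pm\in X_\pm$ and $\gamma\in\Gamma$, are distinct.

Suppose that $x_-+x_++\gamma=x_-'+x_+'+\gamma'$ with, say, $x_-\ne x_-'$. By \eqref{chord}, $x_\pm-x_\pm'$ is a multiple of $\tau(\beta_\pm)$ for some $\beta_\pm$ between $\alpha(x_\pm)$ and $\alpha(x'_\pm)$. The angles of $X^*$ lie in $[\beta_-,\beta_+]$, and $\beta_+-\beta_-\ge V/\lambda$. Taking the scalar product with $\nu(\beta_+)$,
$$
|x_--x_-'|\sin(\beta_+-\beta_-)\le2b\big(V(\beta_+-\beta_-)+V^2/\lambda\big)\le4bV(\beta_+-\beta_-).
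$$
This contradicts the separation of $X_-$.

(ii) Let $q=\lceil2b+2\rceil$ and $\Gamma=\bigcup_{k\in X^*}\big(q(k'-k)+Z_k\big)$. In the frame at $k$, an element of $q(k'-k)+Z_k$ has tangential component at least $V$ in absolute value, and normal component $O_b(V^2/\lambda)$. Its direction thus determines $k$ up to $O_b(1)$ choices. Hence $\#\Gamma\gtrsim_b\sum\#Z_k$, and (i) applies.
\end{proof}

\subsection{Counting cubes}
A \emph{$J$-cube} in a set $Y$ is a tuple $(v,w_1,\dots,w_J)$ such that $v+\sum\omega_iw_i\in Y$ for all $\omega\in\{0,1\}^J$. We call $v$ its base and the $w_i$ its sides. For a function $F$ on $Y$ and $S\subset\{1,\dots,J\}$, let $\Delta_SF(v)$ be the iterated difference of $F$ along the sides $w_i$, $i\in S$. Then
\begin{equation}\label{newton}
F\Big(v+\sum_i\omega_iw_i\Big)=\sum_S\Delta_SF(v)\prod_{i\in S}\omega_i .
\end{equation}

\begin{lem}\label{lemcubes}
Let $\Gamma$ be a finite set.
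\begin{itemize}
\item[(i)] If $Y-Y\subset\Gamma$ and $\#Y=\sigma\#\Gamma$, there are at least $\sigma^{2^J}(\#\Gamma)^{J+1}$ $J$-cubes in $Y$.
\item[(ii)] If $E\subset\Gamma^J$ has density $\sigma$, there are at least $\sigma^{2^J}(\#\Gamma)^{2J}$ pairs $z^0,z^1\in\Gamma^J$ such that $(z_1^{\omega_1},\dots,z_J^{\omega_J})\in E$ for all $\omega\in\{0,1\}^J$.
\end{itemize}
\end{lem}

\begin{proof}
A $(j+1)$-cube is a pair of $j$-cubes with the same sides. By Cauchy--Schwarz, the number $N_j$ of $j$-cubes satisfies $N_{j+1}\ge N_j^2/(\#\Gamma)^j$, which gives (i). For (ii), duplicate the coordinates one at a time; by Cauchy--Schwarz, each step at worst squares the density.
\end{proof}

\section{Growth of sumsets in the annulus}\label{secgrowth}

In this section we prove Theorem \ref{thmB}. We assume that $H\le\lambda^{\frac23-\frac1{300}}$, and that all points lie in a sector of angle $1$.

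\subsection{Chords and midpoints}
Let $V\ge\lambda^{1/3}$, so that $H/V^2\le\lambda^{-1/300}$. A \emph{$V$-family} is a collection of pairs $(k,k')$ in $\A'$ with $V\le\lambda(\alpha(k')-\alpha(k))\le2V$, such that the intervals $[\alpha(k),\alpha(k')]$ are disjoint. The initial points $k$ are then $V$-separated. By \eqref{chord},
\begin{equation}\label{sep}
\text{the chords $v=k'-k$ have length $\sim V$, and their directions are $\gtrsim V/\lambda$ apart.}
\end{equation}
We may therefore identify the family with the set $\D$ of its chords, and write $u(v)=k+k'$.

We have $u\cdot v=|k'|^2-|k|^2=O(H)$ and $|u|^2+|v|^2=4\lambda^2+O(H)$. Solving for $u$, and taking the orientation into account,
\begin{equation}\label{mid}
u(v)=\Psi(v)+O\Big(\frac HV\Big)\frac v{|v|}+O\Big(\frac H\lambda\Big),\qquad
\Psi(v)=\sqrt{4\lambda^2-|v|^2}\;\frac{(v_2,-v_1)}{|v|}.
\end{equation}
This holds in any positively oriented orthonormal coordinates.

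\subsection{Parabolic pairs}
Let $C_1$ be a large absolute constant. For $v\in\D$ and $w\in\Z^2\setminus\{0\}$, we say that $(v,w)$ is \emph{parabolic} if
$$
|w|^2\le C_1H\qquad\text{and}\qquad|v\cdot w|\,|v\wedge w|\le C_1HV^3/\lambda .
$$
In Remark \ref{remex}, such pairs arise with $w$ along the axis of the parabola.

\begin{lem}[Parabolic pairs are rare]\label{lemrare}
A $V$-family has $O(H\log H)$ parabolic pairs.
\end{lem}

\begin{proof}
Fix $w$. The angle $\vartheta$ between $v$ and $w$ must satisfy $|\sin2\vartheta|\lesssim H|w|^{-2}\,V/\lambda$. By \eqref{sep}, this leaves $O(1+H|w|^{-2})$ choices for $v$. Now sum over $0<|w|^2\le C_1H$.
\end{proof}

\begin{lem}[Quadratic cubes give parabolic pairs]\label{lemquad}
Let $\rho$ be a small absolute constant, and $\D$ a $V$-family with $V\le\rho\lambda$. Let $(v,w_1,\dots,w_9)$ be a cube in $\D$ with $0<|w_i|\le\rho V$. If $\Delta_Su(v)=0$ whenever $\#S=3$, then $(v,w_i)$ is parabolic for some $i$.
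\end{lem}

\begin{proof}
Choose coordinates so that $v=|v|(1,0)$, and write $w_i=|v|(x_i,y_i)$. Three of the sides lie in the same closed quadrant. Label them so that $|y_1|\ge|y_2|,|y_3|$ and $|w_2|\ge|w_3|$, and let $\Delta=\Delta_{\{1,2,3\}}$. By \eqref{sep}, $|y_i|\gtrsim e$, where $e=|v|/2\lambda$. Set
$$
\mathsf A=\sum|y_ix_jx_l|,\qquad\mathsf B=\sum|x_iy_jy_l|,\qquad\mathsf C=|y_1y_2y_3|,\qquad\mathsf S=\mathsf A+\mathsf B+\mathsf C,
$$
where $(i,j,l)$ runs over the cyclic permutations of $(1,2,3)$.

\medskip\noindent\underline{Expansion of $\Psi$.}
We have $\Psi(|v|(1+x,y))=2\lambda(F,-G)$, where
$$
F=yg,\qquad G=(1+x)g,\qquad g=\Big(\frac1{(1+x)^2+y^2}-e^2\Big)^{1/2}.
$$
These functions are analytic in a fixed polydisc, on which they differ by $O(e^2)$ from their values at $e=0$. The function $F$ is odd in $y$, and $G$ is even in $y$. For $e=0$, the cubic parts of $F$ and $G$ are $x^2y-\frac12y^3$ and $xy^2$ respectively, and $G(x,0)=1$.

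The difference $\Delta(x^my^q)$ at the origin consists of those terms in the expansion of $(\sum x_i)^m(\sum y_i)^q$ in which all three indices appear. If $q\ge1$, each such term is a multiple of one of the terms of $\mathsf S$. If $q\ge2$ is even, it is a multiple either of a term of $\mathsf B$, or of some $y_i$ times a term of $\mathsf A+\mathsf C$. The monomials of $G$ with $q=0$ contribute $O(e^2|x_1x_2x_3|)=O(\rho\mathsf B)$. Since the three sides lie in one quadrant, we get
\begin{equation}\label{FG}
|\Delta F|=|2\mathsf A-3\mathsf C|+O(\rho\mathsf S),\qquad
|\Delta G|=2\mathsf B+O(\rho\mathsf B+|y_1|\mathsf S).
\end{equation}
Furthermore $\mathsf B^2\ge2\mathsf A\mathsf C$, so that $|2\mathsf A-3\mathsf C|+\mathsf B\gtrsim\mathsf S$.

\medskip\noindent\underline{Using the hypothesis.}
The eight chords involved make angles $O(|y_1|)$ with $v$. Hence \eqref{mid} and $\Delta u(v)=0$ give
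$$
|\Delta F|\lesssim\frac H{\lambda V},\qquad|\Delta G|\lesssim|y_1|\frac H{\lambda V}.
$$
For $\rho$ small, \eqref{FG} yields first $\mathsf S\lesssim H/(\lambda V)$, and then $\mathsf B\lesssim|y_1|H/(\lambda V)$.

Since $|y_1||w_2||w_3|\lesssim V^2\mathsf S$ and $|y_1|\gtrsim V/\lambda$, the first bound gives $|w_3|^2\lesssim H$. The second one gives $|x_2y_3|+|x_3y_2|\lesssim H/(\lambda V)$. As $|w_2|\ge|w_3|$, we have $|x_2|\gtrsim|x_3|$ or $|y_2|\gtrsim|y_3|$. In both cases $|x_3y_3|\lesssim H/(\lambda V)$. Thus $(v,w_3)$ is parabolic.
\end{proof}

\subsection{Cubic growth on a short arc}

\begin{prop}\label{proploc}
There are absolute constants $\varepsilon_0\in(0,1)$ and $\ell_0$ with the following property. Let $B\subset\A'$ lie in a sector of arc length $2TV$, where
\begin{equation}\label{short}
\varphi:=TV/\lambda\le T^{-500},\qquad H/V^2\le T^{-500}.
\end{equation}
Let $\D$ be a $V$-family of $n$ pairs of points of $B$. Assume that $n\ge\lambda^\sigma$ for some $\sigma>0$, with $\lambda$ large in terms of $\sigma$. If $\#\sums B{\ell_0}\le n^{3+\varepsilon_0}$, then $\D$ has at least $n^{5/4}$ parabolic pairs.
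\end{prop}

\begin{proof}
\underline{Set-up.}
The constants $C$ below do not depend on $\varepsilon_0$. Note that $n\le2T\le2\lambda$, and that fixed powers of $\log\lambda$ are at most $n^{\varepsilon_0}$.

Choose coordinates in which the tangent at the middle of the arc is $(1,0)$. We write vectors as $v=V(a,b)$, and call $a$ the \emph{abscissa} of $v$. For $v\in\D$ we have $a\sim1$, and the slope $t(v)=b/a$ is $O(\varphi)$. Expanding \eqref{mid} and using \eqref{short},
\begin{equation}\label{model}
u(v)=\Big(2\lambda t(v)+O(VT^{-500}),\ \ -2\lambda+\lambda t(v)^2+O(V^2/\lambda)\Big).
\end{equation}

Let $D$ be the middle third of $\D$. Lemma \ref{lemsq}(i) gives $\#(D+D-D)\lesssim n^{1+\varepsilon_0}$. Let $\Gamma_r$ be the set of elements of $D-D$ with abscissa in $[-r,r]$. If $N$ elements of $D$ have $\frac r2$-separated abscissas, the corresponding translates of $\Gamma_r$ have bounded overlap, so that
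\begin{equation}\label{gammar}
\#\Gamma_r\lesssim n^{1+\varepsilon_0}/N.
\end{equation}
Let $D_0$ be a largest subset of $D$ whose abscissas lie in an interval of length $T^{-2}$.

\medskip\noindent\underline{Case 1: $\#D_0\ge n^{3/4}$.}
Set $\Gamma=\Gamma_{T^{-2}}$. By the maximality of $D_0$, we may use \eqref{gammar} with $N\gtrsim n/\#D_0$. Thus $\#D_0\le\#\Gamma\lesssim n^{\varepsilon_0}\#D_0$.

On $D_0$ we have $t(v)=b/a_0+O(\varphi T^{-2})$ for a fixed $a_0$. By \eqref{model}, $u$ agrees on $D_0$ with a quadratic polynomial in $v$, up to an error in
$$
C\Rec,\qquad\Rec=[-V/T,V/T]\times[-V^2/\lambda,V^2/\lambda].
$$
Hence, for a $9$-cube in $D_0$, all $\Delta_Su$ with $\#S\ge3$ belong to $Z=\sums B{512}\cap C\Rec$. Since $\Rec\subset C\Rec_k(V)$ for every $k\in B$, Lemma \ref{lemsq}(ii) with $Z_k=Z$ gives $\#Z\lesssim n^{\varepsilon_0}$.

By Lemma \ref{lemcubes}(i) and pigeonholing, there are a base $v_*$ and a set $E\subset\Gamma^9$ of density at least $n^{-C\varepsilon_0}$ with two properties:
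\begin{itemize}
\item for $z\in E$, $(v_*,z)$ is a cube in $D_0$;
\item for $\#S\ge3$, the difference $\Delta_Su(v_*)$ along this cube does not depend on $z\in E$.
\end{itemize}
Lemma \ref{lemcubes}(ii) gives at least $n^{-C\varepsilon_0}(\#\Gamma)^{18}$ pairs $(z^0,z^1)$ all of whose mixtures are in $E$. Each pair defines a cube in $D_0$, with base $v=v_*+\sum z_i^0$ and sides $w_i=z_i^1-z_i^0$. By \eqref{newton}, applied at $v_*$, the function
$$
\omega\mapsto u\Big(v+\sum\omega_iw_i\Big)=u\Big(v_*+\sum z_i^{\omega_i}\Big)
$$
is a sum of terms which depend on at most two of the $\omega_i$. So its third differences vanish.

Discard the pairs for which some $w_i=0$; there are at most $9(\#\Gamma)^{17}$ of them. For the others, $0<|w_i|\lesssim T^{-2}V$, and Lemma \ref{lemquad} shows that some $(v,w_i)$ is parabolic. Given $i$, $v$ and $w_i$, there are at most $(\#\Gamma)^{16}$ choices for $(z^0,z^1)$. The number of parabolic pairs is therefore at least
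$$
n^{-C\varepsilon_0}(\#\Gamma)^2\ge n^{3/2-C\varepsilon_0}\ge n^{5/4}.
$$

\medskip\noindent\underline{Case 2: $\#D_0<n^{3/4}$. Finding parallel cubes.}
We will show that this case cannot occur. Order $D$ by abscissa, and form $\sim n^{1/8}$ consecutive groups of $\lfloor n^{7/8}\rfloor$ elements. The abscissas in a group span an interval of length more than $T^{-2}$. For some $r\ge T^{-2}$, at least $n^{1/8-\varepsilon_0}$ of these lengths lie in $(r/2,r]$, and we keep only the corresponding groups. Then $r\lesssim n^{-1/8+\varepsilon_0}$, and $\#\Gamma_r\lesssim n^{7/8+2\varepsilon_0}$ by \eqref{gammar}.

Let $J=400$. By Lemma \ref{lemcubes}(i), each group contains at least $n^{-C\varepsilon_0}(\#\Gamma_r)^{J+1}$ $J$-cubes. Only $O(n^{3/4}(\#\Gamma_r)^J)$ of them have a side with abscissa in $(-T^{-2},T^{-2})$, and we discard these. Each group still realizes a proportion $n^{-C\varepsilon_0}$ of $\Gamma_r^J$ as the sides of a cube. Consequently, one tuple $(w_1,\dots,w_J)$ is realized in at least $n^{1/8-C\varepsilon_0}$ groups. Its abscissas $a_i$ satisfy
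$$
T^{-2}\le|a_i|\le r .
$$
Choose one base in every second such group. This gives a set $X$ of bases with $\frac r2$-separated abscissas.

For $v\in X$ and nonempty $S$, define
$$
\theta_S(v)=(-1)^{\#S-1}\,\Delta_St(v)\prod_{i\in S}a_i^{-1},\qquad\theta_i=\theta_{\{i\}} .
$$
By \eqref{sep}, $V/\lambda\lesssim|a_i\theta_i(v)|\lesssim\varphi$. After shrinking $X$ by a factor $(\log\lambda)^C$, each $\theta_i$ has a constant sign and a constant dyadic size $\Theta_i$ on $X$. We still have $\#X\ge n^{1/9}$. Keep $200$ sides for which the signs agree, and label them so that $\Theta_1\ge\dots\ge\Theta_{200}$.

\medskip\noindent\underline{Case 2 continued: differences of the slope.}
The product $a\,t=b$ is linear in $v$, so its differences of order at least two vanish. By \eqref{newton}, this means that for $\#S\ge2$,
$$
\Big(a+\sum_{i\in S}a_i\Big)\Delta_St+\sum_{i\in S}a_i\,\Delta_{S\setminus\{i\}}t=0,
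\qquad\text{that is}\qquad
\theta_S=\frac{\sum_{i\in S}\theta_{S\setminus\{i\}}}{a+\sum_{i\in S}a_i}.
$$
There is no cancellation in the numerator. By induction,
\begin{equation}\label{theta}
\theta_S=(1+O(r))\,(\#S-1)!\;a^{1-\#S}\sum_{i\in S}\theta_i .
\end{equation}
In particular $|\Delta_St|\sim x_S$ on $X$, where $x_S=\Theta_{\min S}\prod_{i\in S}|a_i|$.

For $1\le l\le100$, let
$$
S_l=\{1,3,\dots,2l-1\},\qquad S_l'=\{2,4,\dots,2l\},\qquad S_l''=S_l\cup S_l'.
$$
By \eqref{theta}, the three corresponding differences determine the abscissa:
$$
\frac{\theta_{S_l}+\theta_{S_l'}}{\theta_{S_l''}}=(1+O(r))\,\frac{(l-1)!}{(2l-1)!}\;a^l .
$$
Let $A$ be a large constant, and $N_S$ the maximal number of $Arx_S$-separated values taken by $\Delta_St$ on $X$. Suppose that for $S=S_l,S_l',S_l''$, the value of $\Delta_St(v)$ is known up to $Arx_S$. Then $a$ is known up to $O(r)$, which leaves $O(1)$ choices for $v\in X$. Thus
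$$
N_{S_l}N_{S_l'}N_{S_l''}\gtrsim\#X\qquad\text{for each }l.
$$
Therefore one of the three chains $(S_l)$, $(S'_l)$, $(S''_l)$, call it $(U_l)$, satisfies $\prod_lN_{U_l}\gtrsim(\#X)^{100/3}\ge n^{3.7}$.

\medskip\noindent\underline{Case 2 concluded.}
Along the chain, $x_{U_{l+1}}\le rx_{U_l}$. Form the sums $\sum_l\Delta_{U_l}t(v_l)$, where the $l$-th term runs over $N_{U_l}$ separated values. If two choices first differ at the index $l$, the later terms contribute $O(rx_{U_l})$. For $A$ large, the two sums thus differ by at least
$$
rx_{U_l}\gtrsim T^{-400}\,V/\lambda .
$$
By the first coordinate of \eqref{model}, the corresponding vectors $\sum_l\Delta_{U_l}u(v_l)$ are distinct. They belong to $\sums B{\ell_0}$ if $\ell_0\ge100\cdot2^{200}$. Hence $\#\sums B{\ell_0}\gtrsim n^{3.7}$, contrary to the hypothesis.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}
Let $Q=\lceil100/\varepsilon_0\rceil$, $\gamma=10^{-6}$, $I=10^7$ and $\varepsilon_1=Q^{-I}$. Assume that $\#\sums B{\ell_1}\le H^{3+\varepsilon_1}$, with $\ell_1$ large in terms of $\ell_0$.

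\medskip\noindent\underline{Decomposition into blocks.}
For a small $c>0$, a sector of $\A$ of arc length $c\lambda^{1/3}$ has a convex hull of area less than $1/2$. Its lattice points are then collinear, so it contains at most two points of $B$. Passing to a subset of size $M\gtrsim H^{1-\varepsilon_1}$, we may assume that $B$ is $\lambda^{1/3}$-separated and lies in a sector of angle $1$.

Let $n_1=\lceil H^{\varepsilon_1}\rceil$ and $n_{i+1}=n_i^Q$, so that $n_I\lesssim H^{1/100}$. Removing a few points, we may assume that $n_I$ divides $M$. For each $i\le I$, cut $B$ into blocks of $n_i$ consecutive points, the blocks of level $i$. These partitions are nested.

Record for each point the dyadic sizes of the arc lengths of its $I$ blocks. We find $B^*\subset B$ with $\#B^*\ge M/\mathcal L$, where $\mathcal L=(\log\lambda)^C$, and scales $\lambda^{1/3}\le V_1\le\dots\le V_I$, such that each block of level $i$ which meets $B^*$ has arc length in $[V_i,2V_i]$. The endpoints of these blocks form a $V_i$-family $\D_i$, and
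$$
\#\D_i\ge\frac M{\mathcal Ln_i}\ge H^{0.9}.
$$
In particular $\varphi_i:=V_i/\lambda\le H^{-0.9}$.

\medskip\noindent\underline{Two consecutive scales are close.}
Suppose that $\varphi_{i+1}>\varphi_i^{1-\gamma}$ for all $i<I$. Since $(1-\gamma)^{2\cdot10^6}<1/3$, there are levels $i_1<\dots<i_4$ with $\varphi_{i_s}\le\varphi_{i_{s+1}}^3$. By \eqref{sep}, the chords in $\D_i$ have length $\lesssim\lambda\varphi_i$, and are $\gtrsim\lambda\varphi_i^2$ apart. All sums in $\D_{i_1}+\dots+\D_{i_4}$ are therefore distinct. This gives $\#\sums B4\ge H^{3.6}$, which is excluded.

We may thus fix $i$ with $T:=V_{i+1}/V_i\le\varphi_i^{-\gamma}\le\lambda^\gamma$. Then \eqref{short} holds with $V=V_i$.

\medskip\noindent\underline{Many blocks have cubic growth.}
Call a block of level $i+1$ heavy if it contains at least $n_{i+1}/2\mathcal L$ points of $B^*$. The number $N$ of heavy blocks satisfies
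$$
N\ge\frac M{2\mathcal Ln_{i+1}}\ge Hn_i^{-Q-2},
$$
and each heavy block $Y$ contains $n_Y\ge n_i^{Q-2}$ pairs of $\D_i$. Apply Lemma \ref{lemsq}(ii) at scale $V_{i+1}$ to the initial points of the heavy blocks, with the sets $\sums Y{\ell_0}$ as the $Z_k$. It shows that $\gtrsim N$ heavy blocks satisfy
$$
\#\sums Y{\ell_0}\le CH^{3+\varepsilon_1}N^{-3}\le n_i^{3Q+8}\le n_Y^{3+\varepsilon_0}.
$$
Proposition \ref{proploc} applies to each of them, with $\sigma=\kappa\varepsilon_1$. The number of parabolic pairs of $\D_i$ is then
$$
\gtrsim Nn_i^{\frac54(Q-2)}\ge Hn_i\ge H^{1+\varepsilon_1}.
$$
This contradicts Lemma \ref{lemrare}. \qed

\section{Bounds for the projector and its kernel}\label{secproj}

\subsection{Separated points}

\begin{prop}\label{propsep}
There is an absolute $c_1\in(0,10^{-3}]$ such that, if $H\le\lambda^{\frac23-\frac1{300}}$ and $B\subset\A'$ is $\lambda^{1/3}$-separated, then $\K_{12}(B)\le H^{1/4-c_1}$.
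\end{prop}

\begin{proof}
A line meets $\A$ in at most two segments, of length $O(H^{1/2})$. Hence $B$ has no three collinear points. By Lemma \ref{lemDG}, $\#B\le H^{1+c_1}$ and $\K_6(B)\le H^{c_1}$. If the conclusion fails, Lemma \ref{lemBSG} gives $B'\subset B$ with $\#B'\ge H^{1-Cc_1}$ and $\#\sums{B'}{\ell_1}\le H^{3+C\ell_1c_1}$. For $c_1$ small, this contradicts Theorem \ref{thmB}.
\end{proof}

\subsection{Caps with many points}
We now allow all $\lambda^\kappa<H<\lambda$. Let
$$
m_0=H^{c_1}+C_0(1+H^{1/2}\delta),
$$
with $C_0$ large. Let $B_0$ be the set of lattice points in the caps which contain fewer than $m_0$ of them. For $m=2^jm_0$, $j\ge0$, let $B_m$ be the set of lattice points in the caps which contain at least $m$ and fewer than $2m$. We set $R=H^{1/2}/m$.

We recall the count from \cite[Lemma 2.1]{DG}, keeping track of directions. The convex hull of $m$ noncollinear lattice points has area at least $(m-2)/2$. So the points in a cap of $B_m$ are collinear, with a primitive direction $\pm d$, and $|d|\lesssim R$. The angle between $d$ and the axis of the cap is $O(\delta/(m|d|))$, while the axes of adjacent caps make an angle $\sim\delta H^{-1/2}$. Therefore
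\begin{equation}\label{count}
\text{each $d$ is the direction of $O(R/|d|)$ caps of $B_m$.}
\end{equation}
Consequently, $O(\rho R^2)$ caps have $|d|\le\rho R$. In total there are $O(R^2)$ caps, and $\#B_m\lesssim R^2m$.

\begin{prop}\label{proprich}
There is an absolute $c_2>0$ such that
\begin{itemize}
\item[(i)] if $R\le H^{1/42}$, then $\K_{12}(B_m)\lesssim H^{5/24}R^{-1/12}$;
\item[(ii)] if $R>H^{1/42}$, then $\K_{10}(B_m)\lesssim H^{1/5-c_2}$.
\end{itemize}
\end{prop}

\begin{proof}
(i) Let $f$ have Fourier support in $B_m$ and $\|f\|_{L^2}=1$. Write $f_\theta$ for its projection on the cap $\theta$, and $f_d$ for the sum of the $f_\theta$ with direction $\pm d$. By \eqref{count}, $f_d$ has $O(H^{1/2})$ frequencies. With Lemma \ref{lemDG}, this gives
$$
\|f_d\|_{L^{12}}^{12}\le\|f_d\|_{L^\infty}^8\|f_d\|_{L^4}^4\lesssim H^2m\,\|f_d\|_{L^2}^{12}.
$$
At a given point, let $d$ be the direction of the cap for which $|f_\theta|$ is largest. Either $|f_d|\ge|f|/2$, or a cap $\theta'$ with another direction has $|f_{\theta'}|\gtrsim R^{-2}|f|$. Hence
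$$
|f|^{12}\lesssim\sum_d|f_d|^{12}+R^{24}\sum_{\theta,\theta'}|f_\theta|^6|f_{\theta'}|^6,
$$
where the last sum is over caps with different directions $d,d'$. Now $|f_\theta|$ and $|f_{\theta'}|$ are functions of $d\cdot x$ and $d'\cdot x$ respectively, and these are independent random variables on $\T^2$. Also $\|f_\theta\|_{L^6}^6\lesssim m^2\|f_\theta\|_{L^2}^6$. We conclude that
$$
\|f\|_{L^{12}}^{12}\lesssim H^2m+R^{24}m^4=H^{5/2}R^{-1}+H^2R^{20}\lesssim H^{5/2}R^{-1}.
$$

(ii) It suffices to show that
\begin{equation}\label{rich12}
\K_{12}(B_m)\le H^{-\varepsilon}m^{1/6}(R^2m)^{1/4}
\end{equation}
for some absolute $\varepsilon>0$. Indeed $\K_{10}\le\K_6^{1/5}\K_{12}^{4/5}$, $\K_6(B_m)\les m^{1/3}$ and $R^2m^2=H$.

If \eqref{rich12} fails, Lemma \ref{lemBSG} gives $B\subset B_m$ with
$$
\#B\ge H^{-C\varepsilon}R^2m,\qquad\#\sums B4\le H^{C\varepsilon}R^6m .
$$
At least $H^{-C\varepsilon}R^2$ caps contain at least $m'=H^{-C\varepsilon}m$ points of $B$. By \eqref{count}, most of them have $|d|\ge H^{-C'\varepsilon}R$ if $C'$ is large, and such a direction is shared by $O(H^{C'\varepsilon})$ caps. Enlarging $C$, we can thus select $n\ge H^{-C\varepsilon}R^2$ of these caps which have distinct directions, are $H^{1/2}$-separated, and lie in a sector of angle $1$.

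Let $X$ contain one point of $B$ from each selected cap. Let $E$ be the union of the sets $(B\cap\theta)-(B\cap\theta)$ over the caps $\theta$ of the middle third. Then $0\in E$ and $\#E\gtrsim nm'$. By Lemma \ref{lemsq}(i) with $V=H^{1/2}$, the set $P=E+E$ satisfies
$$
\#P\lesssim n^{-2}\,\#\sums B4\le H^{C\varepsilon}R^2m .
$$

Consider the lines through the points of $E$, in the $\gtrsim n$ directions of the middle third. Each contains at least $m'$ points of $P$, and they have $\gtrsim n\,\#E$ incidences with $P$. By the Szemer\'edi--Trotter theorem \cite{ST}, for $s\ge2$ there are $O((\#P)^2s^{-3}+\#P\,s^{-1})$ lines containing at least $s$ points of $P$. Summing over dyadic $s\ge m'$,
$$
n^2m'\lesssim(\#P/m')^2+\#P\log\#P,\qquad\text{whence}\qquad R^4m\le H^{C\varepsilon}(R^4+R^2m).
$$
Since $m,R\ge H^{c_1}$, this is impossible for $\varepsilon$ small.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}
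For $p\le6$ the conjecture is known \cite[Theorem 1.3]{Pezzi}. Let $6<p\le p_0$, where $p_0\in(10,10.05]$ is chosen below. In terms of $H$, our goal is
$$
\K_p(\A')^p\lesssim H^{p/2}\lambda^{-2}+H^{(p-2)/4}.
$$

\medskip\noindent\underline{A gain at $p=10$ suffices.}
If $B\subset\A'$ satisfies $\K_{10}(B)\les H^{1/5-c}$, interpolation with $\K_\infty(B)\les H^{1/2}$ gives
$$
\K_{p_0}(B)^{p_0}\les H^{2-10c+(p_0-10)/2}.
$$
If $p_0\le10+20c$, this is $O(H^{(p_0-2)/4})$. Interpolating with $\K_2\le1$, we get $\K_p(B)^p\lesssim H^{(p-2)/4}$. We take $c=\min(c_2,c_1/4)$ and fix $p_0$ accordingly.

\medskip\noindent\underline{The sets $B_m$.}
There are $O(\log\lambda)$ sets $B_m$ with $R>H^{1/42}$. By Proposition \ref{proprich}(ii), the previous step applies to their union. For the other ones, the bounds of Proposition \ref{proprich}(i) form a geometric series, since $R\gtrsim1$. Their union has $\K_{12}\lesssim H^{5/24}$, and therefore $\K_p^p\lesssim H^{(p-2)/4}$.

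\medskip\noindent\underline{The set $B_0$ when $H\le\lambda^{\frac23-\frac1{300}}$.}
Here $m_0\sim H^{c_1}$. As we have seen, the lattice points in a sector of arc length a small multiple of $\lambda^{1/3}$ are collinear. They lie on at most two segments of length $O(H^{1/2})$, hence in $O(1)$ caps. It follows that $B_0$ is a union of $O(H^{c_1})$ sets which are $\lambda^{1/3}$-separated. By Lemma \ref{lemDG} and Proposition \ref{propsep},
$$
\K_{10}(B_0)\les H^{c_1/2}H^{\frac45(\frac14-c_1)}\le H^{1/5-c_1/4},
$$
and the first step applies.

\medskip\noindent\underline{The set $B_0$ when $H>\lambda^{\frac23-\frac1{300}}$.}
We use the following facts from the proof of \cite[Theorem 3.1]{DG}, which rely on an exponential sum estimate of M\"uller \cite{Muller}. There is a nonnegative Fourier multiplier, bounded below on $\A'$, whose kernel splits as $\Phi^0+\Phi^1$, where for $p\ge6$ and $\delta\gg\lambda^{-4/5}$,
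$$
\|\Phi^0*g\|_{L^p}\lesssim\lambda^{1-\frac4p}\delta\,\|g\|_{L^{p'}},\qquad
\|\Phi^1\|_{L^\infty}\les\lambda^{6/11}\delta^{-7/22}.
$$
In the present range, $\lambda^{6/11}\delta^{-7/22}=\lambda^{19/22}H^{-7/22}\le H^{0.985}$.

Let $f$ have Fourier support in $B_0$ and $\|f\|_{L^2}=1$. Set $U=\{|f|>H^{0.495}\}$, $\mathcal I=\int_U|f|^p$ and $g=\mathbf 1_U|f|^{p-2}f$. Then $\|g\|_{L^1}\le H^{-0.495}\mathcal I$, and
$$
\mathcal I^2=\langle f,g\rangle^2\le\|P_{\lambda,\delta}g\|_{L^2}^2\lesssim\lambda^{1-\frac4p}\delta\,\mathcal I^{2/p'}+H^{-0.99}\|\Phi^1\|_{L^\infty}\mathcal I^2 .
$$
The last term can be absorbed, which leaves $\mathcal I\lesssim H^{p/2}\lambda^{-2}$. Outside $U$, Lemma \ref{lemDG} gives
$$
\int_{\T^2\setminus U}|f|^p\les H^{0.495(p-6)}m_0^2\lesssim H^{0.495(p-6)}\big(H^{0.002}+H^3\lambda^{-2}\big).
$$
For $6<p\le10.05$, the two terms are smaller by a power of $H$ than $H^{(p-2)/4}$ and $H^{p/2}\lambda^{-2}$ respectively. This completes the proof. \qed

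\subsection{Proof of Corollary \ref{corC}}
Here $H\le\lambda^{0.66}$, so that $H^3\lambda^{-2}\le H^{-0.03}$. Apply Theorem \ref{thmA} to $\Phi_{\lambda,\delta}$, whose $L^2$ norm is $\les H^{1/2}$. We get
$$
\|\Phi_{\lambda,\delta}\|_{L^{p_0}}^{p_0}\les H^{p_0-3}\big(H^{-(p_0-10)/4}+H^{-0.03}\big).
$$
By \cite[Theorem 1.4]{DG}, $\|\Phi_{\lambda,\delta}\|_{L^6}^6\les H^3$. H\"older's inequality now gives $\|\Phi_{\lambda,\delta}\|_{L^8}^8\les H^{5-2c}$ for an absolute $c>0$. For $p>8$, multiply by $\|\Phi_{\lambda,\delta}\|_{L^\infty}^{p-8}\les H^{p-8}$. \qed

\section{Graphical representation}

The two terms in \eqref{eqconj} are equal on the curve $\delta=\lambda^{-1+\frac8{p+2}}$. If $\delta\ge\lambda^{-1+\frac8{p_0+2}}$, the first term dominates at $p=p_0$, and Bernstein's inequality extends Theorem \ref{thmA} to all $p\ge p_0$. Conjecture \ref{conjA} thus holds without loss in both shaded regions of Figure \ref{fig}.

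\begin{figure}[h]
\centering
\begin{tikzpicture}
\fill[blue!55] (2.6,0) rectangle (7,5);
\fill[blue!55] (0,0) rectangle (2.6,1.87);
\fill[blue!20] (2.8,0) rectangle (7,5);
\fill[blue!20] (0,0) rectangle (2.8,1.667);
\draw (0,0) rectangle (7,5);
\draw[red,thick,domain=0:4.666,samples=60] plot (\x,{5*(1-8*\x/(28+2*\x))});
\node[below] at (2.8,0) {$\frac1{10}$};
\node[below] at (4.666,0) {$\frac16$};
\node[below] at (7,0) {$\frac14$};
\node[right] at (7.1,0) {$\frac1p$};
\node[left] at (0,1.667) {$\frac13$};
\node[left] at (0,5) {$1$};
\node[left] at (-0.3,3.5) {$-\frac{\log\delta}{\log\lambda}$};
\end{tikzpicture}
\caption{Light region: $p\le10$ or $\delta>\lambda^{-1/3}$, where \cite{DG} gives the conjecture with $\epsilon$ loss. Dark region, with its width exaggerated: the extension given by Theorem \ref{thmA}. The red curve is $\delta=\lambda^{-1+\frac8{p+2}}$. The small additional region obtained in \cite{DG} for large $p$ is not drawn.}
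\label{fig}
\end{figure}

The remaining region contains a lattice point problem. Suppose that a sector of $\A$ with angle $\vartheta\ge\lambda^{-1/2}$ contains $N$ lattice points. The corresponding exponential sum has size $\gtrsim N$ on a rectangle of area $\sim\lambda^{-2}\vartheta^{-3}$. On the red curve, Conjecture \ref{conjA} thus implies $N\lesssim\vartheta^{6/p}\lambda\delta$. This is a power saving over the divisor bound in arbitrarily thin annuli, and our method does not provide it.

\end{document}
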